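\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\edge}{\rightharpoonup}
\newcommand{\set}[1]{\{\,#1\,\}}

\title[A short proof of the Hamkins embedding theorem]{A short proof that countable models of set theory embed into their constructible universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins proved that each countable model of set theory $M$, whether well-founded or not, admits a map $j:M\to L^M$ with $x\in y\leftrightarrow j(x)\in j(y)$. I give a one-page proof, valid for all countable models of Kripke--Platek set theory, in which every value $j(y)$ is written down explicitly as a definable subset of a level of the constructible hierarchy. No universal digraph, recursive construction or Mostowski collapse is needed. The same formula yields Hamkins's two companion theorems, on the embeddability order of the countable models and on the universality of nonstandard models of finite set theory. A small variation produces an embedding that sends ordinals to ordinals, which answers one of his questions.
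\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the following theorem of Hamkins \cite{Hamkins}.

\begin{maintheorem}[Hamkins]\label{Main.L}
If $M$ is a countable model of set theory, then there is an embedding $j:\langle M,\in^M\rangle\to\langle L^M,\in^M\rangle$.
\end{maintheorem}

The embedding can be displayed at once. From an enumeration of $M$ one reads off finite sets $a_x$ and $b_x$ of positive integers, such that $x\in^M y$ exactly when $a_x$ meets $b_y$. If $M$ satisfies the axiom of infinity, one may then take
$$j(y)\ =\ a_y\ \cup\ \set{z\in L_{\omega+\rank(y)}\mid z\notin\Ord\text{ and }z\cap b_y\neq\emptyset},$$
as computed in $M$. Thus $j(y)$ bears the label $a_y$, and it collects every non-ordinal constructed by stage $\omega+\rank(y)$ whose label meets $b_y$. Most of the sets collected lie outside the range of $j$, and so they do no harm.

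The only earlier proof known to me is the original one, which builds the embedding a point at a time by means of an extension property. Hamkins first constructs the hypnagogic digraph, a class analogue of the random graph. This cannot be collapsed to sets inside $L^M$, since its vertices have proper classes of predecessors, and he shows that in $\ZF$ the same defect afflicts every ordinal-graded class digraph with the full extension property \cite[observation 21]{Hamkins}. He therefore fixes an external cofinal sequence of ordinals, assembles from pieces of the hypnagogic digraph a new digraph of ``surrogate sequences,'' verifies a restricted extension property for it, embeds $M$ into it by recursion, and finally carries it into $L^M$ by a coherent sequence of modified Mostowski collapses. The formula above replaces all of these steps. No extension property is required, because no partial embedding is ever extended, and no collapse is required, because the values are constructible sets from the outset.

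The other two main theorems of \cite{Hamkins} follow from the same formula.

\begin{maintheorem}[Hamkins]\label{Main.Order}
Of any two countable models of set theory, one embeds into the other. Their bi-embeddability classes form a well-order of type $\omega_1+1$.
\end{maintheorem}

\begin{maintheorem}[Hamkins]\label{Main.HF}
Let $M\models\PA$ be nonstandard. Then every countable acyclic digraph, and in particular every countable model of set theory, embeds into the structure $\HF^M$ of hereditarily finite sets coded in $M$.
\end{maintheorem}

Several ingredients are borrowed. From Hamkins I take the view of a model as a digraph graded by rank, the idea of marking each image set with an identifying tag \cite[lemma 18]{Hamkins}, and the route from universality to main theorem \ref{Main.Order}. Representing edges by intersections of sets goes back to Marczewski \cite{Marczewski} for graphs, and to \cite{BeinekeZamfirescu,SenDasRoyWest} for digraphs. To keep those sets finite, I let the later endpoint of each edge record it, as in Rado's presentation of the countable universal graph \cite{Rado}. What is new here is the use of such labels to cut the sets $j(y)$ directly out of the levels of $L$.

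Let me fix the terminology. A \emph{digraph} is a set $G$ with a binary relation $\edge$, and an \emph{embedding} of digraphs is an injection preserving both edges and non-edges. A \emph{grading} of $G$ is a map $\rho$ into a linear order such that $x\edge y$ implies $\rho(x)<\rho(y)$. As in \cite{Hamkins}, a \emph{model of set theory} is any model of Kripke--Platek set theory $\KP$, whose axioms are extensionality, pairing, union, $\Delta_0$-separation, $\Delta_0$-collection and the foundation scheme. The axiom of infinity may hold or fail. I use the standard fact that $\KP$ defines the rank function, ordinal arithmetic and the constructible hierarchy, and proves their elementary properties (see \cite[chapter I]{Barwise} and \cite[chapter II]{Devlin}). In particular, it proves that rank is a grading of $\in$; that the $L_\alpha$ are transitive sets, increasing with $\alpha$, with $\alpha\subseteq L_\alpha$; and that each subset of $L_\alpha$ definable over $L_\alpha$ with parameters belongs to $L_{\alpha+1}$. When infinity fails, the levels $L_n$ are simply the finite ranks $V_n$.

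I identify each standard natural number with its copy in the model at hand, and call an ordinal of the model \emph{externally infinite} if it lies above all of these. For example, $\omega^M$ is externally infinite when it exists, and so is any nonstandard natural number of $M$.

Main theorems \ref{Main.L}, \ref{Main.Order} and \ref{Main.HF} are proved below as theorems \ref{Theorem.L}, \ref{Theorem.Order} and \ref{Theorem.HF}. The first depends only on lemma \ref{Lemma.Labels} and theorem \ref{Theorem.Realize}.

\section{Realizing graded digraphs as constructible sets}

I begin with the labels.

\begin{lemma}\label{Lemma.Labels}
For every countable digraph $\langle G,\edge\rangle$ there are nonempty finite sets $a_x$ and $b_x$ of positive integers, for $x\in G$, such that the sets $a_x$ are pairwise distinct and
$$x\edge y\quad\longleftrightarrow\quad a_x\cap b_y\neq\emptyset.$$
\end{lemma}

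\begin{proof}
We may assume that the vertices are positive integers. Let
\begin{align*}
a_x&=\{2x\}\cup\set{2y+1\mid y\leq x\text{ and }x\edge y},\\
b_y&=\{2y+1\}\cup\set{2x\mid x\leq y\text{ and }x\edge y}.
\end{align*}
The only even number in $a_x$ is $2x$, and the only odd number in $b_y$ is $2y+1$. So the sets $a_x$ are distinct, and $a_x$ meets $b_y$ if and only if $2x\in b_y$ or $2y+1\in a_x$. The first alternative says that $x\edge y$ and $x\leq y$, and the second that $x\edge y$ and $y\leq x$.
\end{proof}

\begin{theorem}\label{Theorem.Realize}
Let $M$ be a model of set theory, and let $G$ be a countable digraph with a grading $\rho$ by externally infinite ordinals of $M$. Then $G$ embeds into $\langle L^M,\in^M\rangle$.
\end{theorem}

\begin{proof}
Fix labels as in lemma \ref{Lemma.Labels}. For each $y\in G$ separately, form in $M$ the set
$$j(y)\ =\ a_y\ \cup\ \set{z\in L_{\rho(y)}\mid z\notin\Ord\text{ and }z\cap b_y\neq\emptyset}.$$
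Assertions about these sets are to be read in $M$. The finitely many members of $a_y\cup b_y$ are less than $\rho(y)$, and so belong to $L_{\rho(y)}$. With them as parameters, $j(y)$ is the subset of $L_{\rho(y)}$ defined by the $\Delta_0$ formula
$$\bigvee_{k\in a_y}z=k\quad\vee\quad\Bigl(z\notin\Ord\ \wedge\bigvee_{k\in b_y}k\in z\Bigr).$$
Hence $j(y)\in L_{\rho(y)+1}$.

The ordinals belonging to $j(x)$ are exactly the members of $a_x$. It follows that $j$ is injective, that $j(x)\cap b_y=a_x\cap b_y$, and that $j(x)$ is not an ordinal, being nonempty but omitting $0$. In particular $j(x)\notin a_y$, and the definition of $j(y)$ gives
$$j(x)\in j(y)\quad\longleftrightarrow\quad j(x)\in L_{\rho(y)}\ \text{ and }\ a_x\cap b_y\neq\emptyset.$$
The second condition on the right is equivalent to $x\edge y$. It also implies the first, since if $x\edge y$, then $\rho(x)<\rho(y)$ and so $j(x)\in L_{\rho(x)+1}\subseteq L_{\rho(y)}$. Therefore $j(x)\in j(y)$ if and only if $x\edge y$.
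\end{proof}

Neither the labeling nor the grading needs to be known to $M$. Each value $j(y)$ is computed from one ordinal and two standard finite sets of numbers, and these are always available.

\section{Deducing the main theorems}

\begin{theorem}[Main theorem \ref{Main.L}]\label{Theorem.L}
If $M$ is a countable model of set theory, then $M$ embeds into $L^M$.
\end{theorem}

\begin{proof}
If $M$ has an externally infinite ordinal $\delta$, such as $\omega^M$, then apply theorem \ref{Theorem.Realize} to the digraph $\langle M,\in^M\rangle$ with the grading $\rho(x)=\delta+\rank(x)$.

Otherwise every element of $M$ has standard finite rank. By extensionality and induction on rank, each element is then the copy in $M$ of an actual hereditarily finite set. So $M\cong\HF=L_\omega$, whence $L^M=M$ and the identity map will do.
\end{proof}

This completes the proof of the embedding theorem. The universality results of \cite{Hamkins} come from choosing other gradings.

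\begin{corollary}\label{Corollary.Universal}
Let $N$ be a model of set theory.
\begin{enumerate}
\item If $N\not\cong\HF$, then every countable digraph with a grading in $\Ord^N$ embeds into $L^N$.
\item A countable model of set theory $M$ embeds into $N$ exactly when $\Ord^M$ order-embeds into $\Ord^N$, and in that case it embeds into $L^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have just seen that $N$ has an externally infinite ordinal $\delta$. Replace the given grading $\rho$ by $x\mapsto\delta+\rho(x)$ and apply theorem \ref{Theorem.Realize}.

For (2), an embedding $j:M\to N$ gives the strictly increasing map $\alpha\mapsto\rank^N(j(\alpha))$. Conversely, if $f:\Ord^M\to\Ord^N$ is strictly increasing, then $f\circ\rank^M$ is a grading of $M$, so that (1) applies unless $N\cong\HF$. In that remaining case every ordinal of $M$ has finitely many predecessors, and so $M\cong\HF\cong L^N$.
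\end{proof}

For ill-founded models one needs a dense set of ordinals. Hamkins obtains it from Friedman's analysis of their order types \cite{Friedman}, but a familiar argument with binary expansions suffices.

\begin{corollary}\label{Corollary.Illfounded}
If $N$ is an ill-founded model of set theory, then every countable acyclic digraph embeds into $L^N$.
\end{corollary}

\begin{proof}
Taking ranks along an infinite descending $\in^N$-sequence, we obtain ordinals $\alpha_0>\alpha_1>\cdots$ of $N$, all of them necessarily externally infinite. For each nonempty finite set $s=\{i_1<\dots<i_k\}$ of standard natural numbers, compute in $N$ the ordinal
$$\sigma(s)=2^{\alpha_{i_1}}+\dots+2^{\alpha_{i_k}}.$$
It is at least $\alpha_{i_1}$, and so is externally infinite. Since $2^\alpha+2^\alpha=2^{\alpha+1}$, induction on $k$ shows that $\sigma(s)<2^{\alpha_{i_1}+1}$, and hence that $\sigma(s)<2^{\alpha_i}$ for all $i<i_1$. Cancelling common initial terms, we see that for $s\neq t$ we have $\sigma(s)<\sigma(t)$ exactly when the least element of the symmetric difference of $s$ and $t$ lies in $t$. The same rule compares the numbers $\sum_{i\in s}2^{-i}$, which are the dyadic rationals in $(0,2)$. The range of $\sigma$ is therefore a copy of $\Q$.

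Now let $G$ be countable and acyclic. The transitive closure of its edge relation is a strict partial order. Extend this to a linear order, and embed the result into our copy of $\Q$. This grades $G$ by externally infinite ordinals of $N$, and theorem \ref{Theorem.Realize} applies.
\end{proof}

\begin{theorem}[Main theorem \ref{Main.Order}]\label{Theorem.Order}
Embeddability well-orders the bi-embeddability classes of countable models of set theory in type $\omega_1+1$.
\end{theorem}

\begin{proof}
By corollary \ref{Corollary.Universal}, two countable well-founded models compare exactly as their heights do. These heights are countable ordinals. They are unbounded in $\omega_1$, because for each $\alpha<\omega_1$, a countable elementary substructure of $H_{\omega_1}$ including $\alpha+1$ is a well-founded model of $\KP$ of height greater than $\alpha$. So the classes of well-founded models have order type $\omega_1$. Countable ill-founded models exist by compactness. Every countable model embeds into each of them, by corollary \ref{Corollary.Illfounded}, whereas none of them embeds into a well-founded model. They therefore form a single further class, above all the others.
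\end{proof}

For $M\models\PA$, the structure $\HF^M$ has the same domain as $M$, with $m$ counted as a member of $n$ when the binary digit of $n$ in position $m$ is $1$. It is classical that $\HF^M$ satisfies $\ZF$ without infinity, including the collection and foundation schemes, and that its ordinals are order-isomorphic to $M$; see \cite{KayeWong}.

\begin{theorem}[Main theorem \ref{Main.HF}]\label{Theorem.HF}
If $M\models\PA$ is nonstandard, then every countable acyclic digraph embeds into $\HF^M$.
\end{theorem}

\begin{proof}
The structure $\HF^M$ is an ill-founded model of $\KP$, so this is an instance of corollary \ref{Corollary.Illfounded}.
\end{proof}

\section{Sending ordinals to ordinals}

Hamkins asked whether the embedding of main theorem \ref{Main.L} can be made to send ordinals to ordinals, and suggested that it probably can \cite[question 35]{Hamkins}. To confirm this, we need only a way for an ordinal to bear a label, and its finite part provides one.

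\begin{theorem}\label{Theorem.Ordinals}
Every countable model of set theory $M$ has an embedding $j:M\to L^M$ such that $j(x)$ is an ordinal if and only if $x$ is an ordinal.
\end{theorem}

\begin{proof}
If infinity fails in $M$, then $L^M=M$ and we may use the identity. So assume that it holds, and fix labels for $\langle M,\in^M\rangle$ by lemma \ref{Lemma.Labels}. For a standard positive integer $k$, let $p_k$ be the $k$th prime. Working in $M$, say that $z$ \emph{carries} $k$ if either
\begin{itemize}
\item $z$ is not an ordinal and $k\in z$, or
\item $z=\mu+n$, where $\mu\geq\omega$ is a limit ordinal and $n<\omega$ is divisible by $p_k$.
\end{itemize}
Finite ordinals carry nothing. For each $k$, the property of carrying $k$ is definable over every limit level $L_\lambda$. Indeed, an ordinal $z<\lambda$ carries $k$ if and only if it belongs to a set of ordinals $u\in L_\lambda$, each member of which is either an infinite limit ordinal or equal to $w+p_k$ for some $w\in u$. In one direction, all members of such a set carry $k$, by induction. In the other, the set $u=\{\mu,\mu+p_k,\dots,z\}$ is a witness, since a limit level contains all its finite subsets.

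Let $\lambda_y=\omega\cdot(1+\rank(y))$, so that $x\in y$ implies $\lambda_x+\omega\leq\lambda_y$, and define
$$j(y)=\begin{cases}
\lambda_y+\prod_{k\in a_y}p_k&\text{if $y$ is an ordinal,}\\[3pt]
a_y\cup\set{z\in L_{\lambda_y}\mid z\text{ carries some }k\in b_y}&\text{otherwise.}
\end{cases}$$
In the second case $j(y)$ is a definable subset of $L_{\lambda_y}$, and it is not an ordinal, because $j(y)\cap\omega=a_y$. In both cases $j(y)$ lies in $L_{\lambda_y+\omega}$, is not a finite ordinal, and carries precisely the numbers in $a_y$. In particular, $j$ is injective.

If $y$ is not an ordinal, it follows just as in theorem \ref{Theorem.Realize} that
$$j(x)\in j(y)\quad\longleftrightarrow\quad j(x)\in L_{\lambda_y}\text{ and }a_x\cap b_y\neq\emptyset\quad\longleftrightarrow\quad x\in y.$$
If $y$ is an ordinal and $x$ is not, then both $x\in y$ and $j(x)\in j(y)$ fail. Lastly, for ordinals $x<y$ we have $j(x)<\lambda_x+\omega\leq\lambda_y<j(y)$. So $j$ is strictly increasing on the ordinals, which gives the required equivalence when $x$ and $y$ are both ordinals.
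\end{proof}

One cannot in general ask that $j$ fix every ordinal. For then each set of ordinals $x$ in $M$ would equal the constructible set $j(x)\cap\Ord$, and in a model of $\ZFC$ this implies $V=L$.

\section{Questions}

Countability enters the proof of main theorem \ref{Main.L} only through lemma \ref{Lemma.Labels}, where it makes the labels finite and hence available in $L^M$. The hypothesis cannot simply be dropped. Fuchs, Gitman and Hamkins \cite{FuchsGitmanHamkins} showed that if there is a Mahlo cardinal, then a forcing extension of $L$ contains a transitive $\omega_1$-like model $M\models\ZFC$ with no embedding into $L^M$. It would be good to know where the boundary lies.

\begin{question}
Which uncountable models $M\models\ZFC$ embed into $L^M$?
\end{question}

The labeling depends on an enumeration of $M$ from outside, and so the embeddings given here, like the original ones, are external to the model. They do not address Hamkins's question \cite[question 32]{Hamkins} of whether a class embedding of $V$ into $L$ is compatible with $V\neq L$.

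\begin{thebibliography}{SDRW89}

\bibitem[Bar75]{Barwise}
J.~Barwise, \emph{Admissible Sets and Structures}, Perspectives in Mathematical Logic, Springer, 1975.

\bibitem[BZ82]{BeinekeZamfirescu}
L.~W. Beineke and C.~M. Zamfirescu, Connection digraphs and second-order line digraphs, \emph{Discrete Math.} 39 (1982), 237--254.

\bibitem[Dev84]{Devlin}
K.~J. Devlin, \emph{Constructibility}, Perspectives in Mathematical Logic, Springer, 1984.

\bibitem[FGH17]{FuchsGitmanHamkins}
G.~Fuchs, V.~Gitman and J.~D. Hamkins, Incomparable $\omega_1$-like models of set theory, \emph{Math. Log. Q.} 63 (2017), 66--76. arXiv:1501.01022.

\bibitem[Fri73]{Friedman}
H.~Friedman, Countable models of set theories, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Math. 337, Springer, 1973, 539--573.

\bibitem[Ham13]{Hamkins}
J.~D. Hamkins, Every countable model of set theory embeds into its own constructible universe, \emph{J. Math. Log.} 13 (2013), no.~2, 1350006. Results are numbered as in arXiv:1207.0963.

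\bibitem[KW07]{KayeWong}
R.~Kaye and T.~L. Wong, On interpretations of arithmetic and set theory, \emph{Notre Dame J. Formal Logic} 48 (2007), 497--510.

\bibitem[Mar45]{Marczewski}
E.~Szpilrajn-Marczewski, Sur deux propri\'et\'es des classes d'ensembles, \emph{Fund. Math.} 33 (1945), 303--307.

\bibitem[Rad64]{Rado}
R.~Rado, Universal graphs and universal functions, \emph{Acta Arith.} 9 (1964), 331--340.

\bibitem[SDRW89]{SenDasRoyWest}
M.~Sen, S.~Das, A.~B. Roy and D.~B. West, Interval digraphs: an analogue of interval graphs, \emph{J. Graph Theory} 13 (1989), 189--202.

\end{thebibliography}

\end{document}
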